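\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\Ian}{I^{\mathrm{an}}}
\newcommand{\convp}{\stackrel{\mathbb P}{\longrightarrow}}

\begin{document}
\title{An elementary proof of the large deviation principles\\ for the annealed Ising model on inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the large deviation principle of Dommers, Giardin\`a, Giberti and van der Hofstad for the spins of the annealed Ising model on generalized random graphs. The proof is a single change of measure, and it needs only a finite mean for the vertex weights. The same argument gives a joint large deviation principle for the spins and the number of edges, and the law of the degrees follows by conditioning.
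\end{abstract}

\section{Introduction and main results}

An Ising model on a random graph has two sources of randomness, the spins and the edges. In the \emph{quenched} model the graph is frozen (see e.g.\ \cite{DM}). In the \emph{annealed} model the Boltzmann weight is averaged over the graph before it is normalized, so that the graph adapts to the spins \cite{CGGH}. For generalized random graphs, the annealed pressure was computed in \cite{GGHP} and the critical exponents in \cite{DGGHP}.

Dommers, Giardin\`a, Giberti and van der Hofstad \cite{DGGH} proved that the total spin and the total weighted spin satisfy a large deviation principle (LDP) at every temperature, with a rate function that need not be convex. Their proof imports an approximation by an inhomogeneous Curie--Weiss model, obtains an LDP for independent spins from the G\"artner--Ellis theorem, and transfers it by Varadhan's lemma. By separate and longer arguments they also treated the number of edges and the degrees.

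In this paper we prove their theorem directly. We write down the density of the annealed weight with respect to independent spins in a field. The upper bound comes from the sets where this density is small, and the lower bound from the sets where it is large. The whole proof consists of Lemma~\ref{lem-sum} and Section~\ref{sec-main}, and it uses no result of large deviation theory. The later sections show that the results on edges and degrees need little more.

\subsection{The annealed Ising model on generalized random graphs}

\subsubsection{The graph}
Give the vertices $i\in[n]=\{1,\dots,n\}$ weights $w_i\ge0$, which may depend on $n$, and put $\ell_n=\sum_i w_i$. In the \emph{generalized random graph} \cite{BDM}, the pairs $ij$ with $i<j$ belong to the edge set $E_n$ independently, with probabilities
\[
p_{ij}=\frac{r_{ij}}{1+r_{ij}},\qquad\text{where}\quad r_{ij}=\frac{w_iw_j}{\ell_n}.
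\]
Thus $r_{ij}$ is the \emph{odds} of the edge $ij$. We write $\prob$ for the law of the graph, $D_i$ for the degree of $i$, and $W_n=w_U$ for the weight of a uniform vertex $U$. The following is assumed throughout.

\begin{cond}[Weights]\label{cond}
$W_n$ converges in distribution to some $W$, and $\E[W_n]\to\E[W]\in(0,\infty)$.
\end{cond}

In \cite{DGGH} it is also assumed that $\E[W_n^2]\to\E[W^2]<\infty$. We do not need this.

\subsubsection{The annealed measure}
Fix $\beta\ge0$ and $B\in\R$. For $\sigma\in\{-1,1\}^n$ and an edge set $G$, let
\[
\nu_n(\sigma,G)=\prob(E_n=G)\exp\Big\{\beta\sum_{ij\in G}\sigma_i\sigma_j+B\sum_i\sigma_i\Big\},
\qquad \nu_n(\sigma)=\sum_G\nu_n(\sigma,G).
\]
The total mass $Z_n$ of $\nu_n$ is the annealed partition function, and $\mu_n=\nu_n/Z_n$ is the annealed measure. The annealed pressure is $\psi(\beta,B)=\lim_n\frac1n\log Z_n$. We study
\[
S_n=\sum_i\sigma_i,\qquad S^{(w)}_n=\sum_iw_i\sigma_i,\qquad X_n=\frac1n\big(S_n,S_n^{(w)}\big),\qquad Y_n=\frac{|E_n|}{n}.
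\]

\noindent\textbf{Notation.} Error terms are uniform in the spins and the graph, but may depend on fixed parameters. We set $a=\sqrt{\sinh(\beta)/\E[W]}$ and $\alpha(\beta)=\frac12(\cosh(\beta)-1)\E[W]$. For $t,x\in\R^2$,
\begin{align*}
c(t)&=\E[\log\cosh(t_1+t_2W)], & I(x)&=\sup_{t\in\R^2}\{t\cdot x-c(t)\},\\
F(x)&=\log2+\alpha(\beta)+Bx_1+\tfrac12a^2x_2^2, & \lambda(x)&=\tfrac12\cosh(\beta)\E[W]+\tfrac12a^2x_2^2 .
\end{align*}

\subsubsection{Previous results on the pressure}
For $b\ge0$ let $g_b(z)=c(B,bz)-z^2/2$. The critical points of $g_b$ are the solutions of
\begin{equation}\label{eq-fixed}
z=\E[bW\tanh(B+bzW)].
\end{equation}
Let $z(b)$ be the largest solution if $B\ge0$ and the smallest if $B<0$, and put $z^\star=z(a)$. By Lemma~\ref{lem-max} below, this is the quantity $z^\star(\beta,B)$ of \cite{DGGH}. Under the second moment assumption, Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} showed that
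\begin{equation}\label{eq-press1}
\psi(\beta,B)=\log2+\alpha(\beta)+g_a(z^\star),
\end{equation}
and that the critical inverse temperature $\beta_c$ is given by $\sinh(\beta_c)=\E[W]/\E[W^2]$. We do not use these results, and we recover \eqref{eq-press1} along the way.

\subsection{Main results}

\begin{definition}[LDP]
Random vectors $V_n$ in $\R^d$ satisfy an LDP under $\mu_n$ with rate function $J\colon\R^d\to[0,\infty]$ if the sets $\{J\le M\}$, $M\in\R$, are compact and, for all Borel sets $A$,
\[
-\inf_{A^\circ}J\le\liminf_{n\to\infty}\frac1n\log\mu_n(V_n\in A)\le\limsup_{n\to\infty}\frac1n\log\mu_n(V_n\in A)\le-\inf_{\bar A}J .
\]
\end{definition}

The main theorem is \cite[Theorem 1.6]{DGGH}, here without the second moment assumption.

\begin{theorem}[Pressure and LDP for the spins]\label{thm-spin}
For all $\beta\ge0$ and $B\in\R$, the pressure exists and equals
\begin{equation}\label{eq-press2}
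\psi(\beta,B)=-\inf_{x\in\R^2}\{I(x)-F(x)\},
\end{equation}
and $X_n$ satisfies an LDP under $\mu_n$ with rate function
\[
\Ian(x)=I(x)-F(x)+\psi(\beta,B).
\]
In both formulas one may substitute
\begin{equation}\label{eq-alt}
I(x)-F(x)=I^{(B)}(x)-\tfrac12a^2x_2^2-\log\cosh B-\log2-\alpha(\beta),
\end{equation}
where $I^{(B)}(x)=\sup_t\{t\cdot x-c(B+t_1,t_2)\}+\log\cosh B$.
\end{theorem}

It implies the one-dimensional formula for the pressure and the annealed part of \cite[Theorem 1.5]{DGGH}.

\begin{corollary}[One-dimensional formulas]\label{cor}
Formula \eqref{eq-press1} holds. If $\E[W^2]<\infty$ and $\beta\le\beta_c$, then $S_n/n$ satisfies an LDP under $\mu_n$ with rate function
$x_1\mapsto\sup_{u\in\R}\{ux_1-\psi(\beta,B+u)\}+\psi(\beta,B)$.
\end{corollary}

We turn to the edges. The rate function of a Poisson variable with mean $\lambda>0$ is
\[
H(y\mid\lambda)=\sup_{s\in\R}\{sy-(\e^s-1)\lambda\}=
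\begin{cases}y\log(y/\lambda)-y+\lambda,&y\ge0,\\ \infty,&y<0,\end{cases}
\]
with $0\log0=0$. For $y>0$ the supremum is attained when $\e^s\lambda=y$.

\begin{theorem}[LDPs for the edges]\label{thm-edges}
For all $\beta\ge0$ and $B\in\R$, the following hold under $\mu_n$.
\begin{enumerate}
\item[(a)] $(X_n,Y_n)$ satisfies an LDP with rate function $\Ian(x)+H(y\mid\lambda(x))$.
\item[(b)] $Y_n$ satisfies an LDP with rate function $\varphi^*(y)=\sup_s\{sy-\varphi(s)\}$, where
\[
\varphi(s)=\tfrac12(\e^s-1)\cosh(\beta)\E[W]+g_b(z(b))-g_a(z^\star),\qquad b=a\e^{s/2}.
\]
Moreover, $Y_n\convp\frac12\cosh(\beta)\E[W]+\frac12(z^\star)^2$.
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 1.7]{DGGH}, and part (a) answers a question in \cite[Section 1.3]{DGGH}. Our last result corresponds to \cite[Theorems 1.8 and 1.10]{DGGH}. Put $h^\star=az^\star$ and
\[
f(s,w,h)=\e^{\cosh(\beta)w(\e^s-1)}\,\frac{\cosh(B+\e^swh)}{\cosh(B+wh)}.
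\]

\begin{theorem}[Degrees]\label{thm-deg}
Let $\beta\ge0$ and $B\in\R$.
\begin{enumerate}
\item[(a)] Fix $m\ge1$, $R<\infty$ and $s_1,\dots,s_m\in\R$. Uniformly over distinct vertices $j_1,\dots,j_m$ of weight at most $R$,
\[
\E_{\mu_n}\big[\e^{\sum_ks_kD_{j_k}}\big]=(1+o(1))\prod_{k=1}^mf(s_k,w_{j_k},h^\star).
\]
\item[(b)] $\E_{\mu_n}[\e^{sD_U}]\to\E[f(s,W,h^\star)]$ for every $s\le0$, and for every $s>0$ such that the variables $\exp\{\e^\beta(\e^s-1)W_n\}$ are uniformly integrable.
\end{enumerate}
\end{theorem}

\begin{remark}[The limit is mixed Poisson]
Expanding the hyperbolic cosine gives
\begin{equation}\label{eq-mix}
f(s,w,h^\star)=\sum_{\eta=\pm1}\frac{\e^{\eta(B+wh^\star)}}{2\cosh(B+wh^\star)}\,\e^{w(\cosh(\beta)+\eta h^\star)(\e^s-1)} .
\end{equation}
By \eqref{eq-fixed}, $|h^\star|\le\sinh(\beta)$, so $\cosh(\beta)\pm h^\star\in[\e^{-\beta},\e^\beta]$. Hence \eqref{eq-mix} always describes a mixture of two Poisson laws. In \cite[Remark 1.9]{DGGH} this positivity is an assumption. Section~\ref{sec-deg} shows that $\eta$ is the spin of the vertex.
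\end{remark}

\begin{remark}[The hypotheses of Theorem~\ref{thm-deg}]
The proof in \cite{DGGH} holds the weights of the chosen vertices fixed, and (a) covers this. Part (b) is stated there with no restriction on $s$, but one is needed. Take $\beta=0$, let $w_i=i^{1/4}$ when $i$ is a power of $2$, and let $w_i=1$ otherwise. All assumptions of \cite{DGGH} hold, with $W=1$. Some vertex has expected degree of order $n^{1/4}$, so Jensen's inequality gives $\E_{\mu_n}[\e^{sD_U}]\to\infty$ for every $s>0$.
\end{remark}

\subsection{Discussion}

\paragraph{Comparison with earlier proofs.}
The route through the G\"artner--Ellis theorem and Varadhan's lemma is the classical one for mean-field models \cite{Ellis}. Besides \cite{DGGH}, it is taken in \cite{LMT} for Curie--Weiss models with random fields, and in \cite{DKS}, on a space of measures, for general spins on generalized random graphs. We need neither theorem, nor the effective couplings through which \cite{GGHP,DGGH} reach the Curie--Weiss model. The delicate part of the G\"artner--Ellis theorem is the passage from exposed points to all points. Its place is taken by the three-line Lemma~\ref{lem-tilt}.

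For the edges, \cite{DGGH} differentiates the fixed point and appeals to the finiteness of the specific heat at criticality. We use only that the fixed point is continuous. For the degrees, \cite{DGGH} derives sharp asymptotics of partition functions by the Hubbard--Stratonovich transform, Laplace's method and estimates from \cite{DGGHP}. We condition on the other spins, and the partition function cancels.

\paragraph{Origin of the ideas.}
The ingredients are classical. Tilting for the lower bound and covering for the upper bound make up the standard proof of Cram\'er's theorem \cite[Section 2.2]{DZ}. The penalization in Lemma~\ref{lem-tilt} is a smooth, finite-dimensional case of the argument of Br{\o}ndsted and Rockafellar \cite{BR} and Ekeland \cite{Eke}. The mean-field form \eqref{eq-nu} is due to \cite{GGHP}, and our derivation is close to \cite[Proposition 2.4]{DKS}; both assume two moments. That the edges are independent given the spins is the familiar planted description of an annealed model (see e.g.\ \cite{AC}), and Section~\ref{sec-deg} is a cavity computation.

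The closest relative of Theorem~\ref{thm-edges}(a) is due to Doku-Amponsah and M\"orters \cite[Theorem 2.3]{DAM}. They obtain a vertex cost plus a Poisson edge cost for graphs with finitely many i.i.d.\ colours, and apply it to the annealed Ising model on the Erd\H{o}s--R\'enyi graph. See \cite{CRY} for finitely many types with general marks.

\paragraph{What is not covered.}
We do not treat the quenched part of \cite[Theorem 1.5]{DGGH}, or the combinatorial estimate for finitely many weights in the appendix of \cite{DGGH}.

\paragraph{Organisation of this paper.}
Section~\ref{sec-prel} carries out the average over the graph. Section~\ref{sec-spin} deals with the spins, Section~\ref{sec-edges} with the edges and Section~\ref{sec-deg} with the degrees.

\subsection{Preliminaries: averaging over the graph}\label{sec-prel}
Condition~\ref{cond} makes $(W_n)$ uniformly integrable, that is, $\varepsilon(R):=\sup_n\E[W_n;W_n>R]\to0$ as $R\to\infty$. Hence $\E[g(W_n)]\to\E[g(W)]$ for continuous $g$ of at most linear growth. Also $\max_iw_i\le R+n\varepsilon(R)$ for every $R$, so $\max_iw_i=o(n)$.

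\begin{lemma}[Sums over pairs]\label{lem-sum}
Suppose that $|\theta(u)-u|\le\min(u,u^2)$ for $u\ge0$. Then, for each $s\in\R$,
\[
\sum_{i<j}\theta\big(r_{ij}\e^{s+\beta\sigma_i\sigma_j}\big)=n\e^s\lambda(X_n)+o(n).
\]
\end{lemma}

\begin{proof}
Since $\e^{\beta\sigma_i\sigma_j}=\cosh(\beta)+\sigma_i\sigma_j\sinh(\beta)$ and $|S_n^{(w)}|\le\ell_n=n\E[W]+o(n)$,
\[
\frac12\sum_{i,j}r_{ij}\e^{s+\beta\sigma_i\sigma_j}
=\frac{\e^s}2\Big(\cosh(\beta)\ell_n+\sinh(\beta)\frac{(S_n^{(w)})^2}{\ell_n}\Big)=n\e^s\lambda(X_n)+o(n).
\]
This differs from the sum in the lemma by at most a constant times $\sum_ir_{ii}+\sum_{i,j}\min(r_{ij},r_{ij}^2)$. The first term is at most $\max_iw_i=o(n)$. In the second, use $r_{ij}^2$ if $w_i,w_j\le R$ and $r_{ij}$ otherwise. This gives the bound $n^2R^4/\ell_n^2+2n\varepsilon(R)$ for every $R$, so the second term is $o(n)$ too.
\end{proof}

Take $\theta(u)=\log(1+u)$. By independence of the edges,
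\begin{equation}\label{eq-avg}
\E\Big[\e^{\sum_{ij\in E_n}(s+\beta\sigma_i\sigma_j)}\Big]=\prod_{i<j}\frac{1+r_{ij}\e^{s+\beta\sigma_i\sigma_j}}{1+r_{ij}}
=\e^{n\e^s\lambda(X_n)-n\E[W]/2+o(n)},
\end{equation}
where the denominator is the case $s=\beta=0$ of the lemma. For $s=0$ this gives
\begin{equation}\label{eq-nu}
\nu_n(\sigma)=2^{-n}\e^{nF(X_n)+o(n)}.
\end{equation}

\section{LDP for the spins}\label{sec-spin}

\subsection{A change of measure: proof of Theorem~\ref{thm-spin}}\label{sec-main}
The function $c$ is convex and differentiable, with $\nabla c(t)=\E[(1,W)\tanh(t_1+t_2W)]$, and $0\le c(t)\le|t_1|+|t_2|\E[W]$. So $I$ is nonnegative, vanishes at $0$, and is infinite outside a bounded rectangle. It is lower semicontinuous, as a supremum of continuous functions. Hence $I-F$ has a finite minimum and compact level sets.

The equation $\nabla c(t)=x$ may have no solution even when $I(x)<\infty$, for example at $x=(1,\E[W])$. An approximate solution is enough.

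\begin{lemma}[Choice of the field]\label{lem-tilt}
If $I(x)<\infty$ and $\delta>0$, then there is $t\in\R^2$ such that $x'=\nabla c(t)$ satisfies $|x'-x|<\delta$ and $t\cdot x'-c(t)\le I(x)$.
\end{lemma}

\begin{proof}
The function $t\mapsto t\cdot x-c(t)-\delta\sqrt{1+|t|^2}$ is at most $I(x)-\delta|t|$, so it has a maximizer $t$. There $x-x'=\delta t/\sqrt{1+|t|^2}$. Thus $|x-x'|<\delta$ and $t\cdot x'\le t\cdot x\le I(x)+c(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spin}]
For $t\in\R^2$, consider the product probability measure
\begin{equation}\label{eq-Q}
Q_t(\sigma)=\prod_i\frac{\e^{(t_1+t_2w_i)\sigma_i}}{2\cosh(t_1+t_2w_i)}=2^{-n}\e^{n(t\cdot X_n-c(t))+o(n)} .
\end{equation}
Under $Q_t$, the mean of $X_n$ is $\E[(1,W_n)\tanh(t_1+t_2W_n)]\to\nabla c(t)$. The variances of its coordinates are at most $1/n$ and $\ell_n\max_iw_i/n^2=o(1)$. By Chebyshev's inequality, $X_n\to\nabla c(t)$ in $Q_t$-probability. Dividing \eqref{eq-nu} by \eqref{eq-Q}, we get
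\begin{equation}\label{eq-key}
\nu_n(\sigma)=Q_t(\sigma)\,\e^{n\Phi_t(X_n)+o(n)},\qquad \Phi_t(x)=F(x)-t\cdot x+c(t).
\end{equation}
Each $\Phi_t$ is continuous, and $\inf_t\Phi_t=F-I$.

\smallskip\noindent\emph{Upper bound.}
Let $A$ be closed and $M>\sup_A(F-I)$. All $X_n$ take values in one compact set $K$. The open sets $\{\Phi_t<M\}$ cover $A\cap K$, so finitely many of them do. For each of these, \eqref{eq-key} gives $\nu_n(\Phi_t(X_n)<M)\le\e^{nM+o(n)}$. Hence
\[
\nu_n(X_n\in A)\le\e^{nM+o(n)}.
\]

\noindent\emph{Lower bound.}
Let $A$ be open, $x\in A$ and $M<F(x)-I(x)$. Take $t$ and $x'$ from Lemma~\ref{lem-tilt}. If $\delta$ is small, then $x'\in A$ and $\Phi_t(x')\ge F(x')-I(x)>M$. So $A\cap\{\Phi_t>M\}$ is a neighbourhood of $\nabla c(t)$, and $X_n$ lies in it with $Q_t$-probability tending to one. By \eqref{eq-key},
\[
\nu_n(X_n\in A)\ge\e^{nM+o(n)}.
\]

For $A=\R^2$ the two bounds give \eqref{eq-press2}, and dividing them by $Z_n$ gives the LDP. Finally, shifting $t_1$ by $B$ shows that $I^{(B)}(x)=I(x)-Bx_1+\log\cosh B$, which is \eqref{eq-alt}.
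\end{proof}

\subsection{The variational problem: proof of Corollary~\ref{cor}}
From now on we use two standard consequences of an LDP for $V_n$ with rate function $J$. First, the distance from $V_n$ to $\{J=0\}$ tends to zero in probability. Second, each coordinate of $V_n$ satisfies an LDP, whose rate function is the infimum of $J$ over the other coordinates. The latter is the contraction principle \cite[Theorem 4.2.1]{DZ}.

\begin{lemma}[Maximizers]\label{lem-max}
Let $b\ge0$.
\begin{enumerate}
\item[(i)] The only maximizer of $g_b$ is $z(b)$, together with $-z(b)$ if $B=0$. Moreover, $z(b)$ is continuous in $b$, and its value at $B=0$ is its limit as $B\searrow0$.
\item[(ii)] $\max_x\{Bx_1+\frac12b^2x_2^2-I(x)\}=g_b(z(b))$, and $bx_2$ maximizes $g_b$ for every maximizer $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry, assume $B\ge0$. The first claim is clear for $b=0$, so let $b>0$. For $z>0$ we have $g_b(z)\ge g_b(-z)$, strictly if $B>0$. On $[0,\infty)$ the derivative $g_b'(z)=\E[bW\tanh(B+bzW)]-z$ is strictly concave, is nonnegative at $0$ and tends to $-\infty$. Hence $z(b)\ge0$, and $g_b'$ is positive on $(0,z(b))$ and negative on $(z(b),\infty)$. This proves the first claim. Continuity in $(b,B)\in[0,\infty)^2$ follows, because $0\le z(b)\le b\E[W]$ and a limit of nonnegative maximizers is a nonnegative maximizer.

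(ii) Choosing $t=(B,b^2x_2)$ in the definition of $I(x)$ gives
\[
Bx_1+\tfrac12b^2x_2^2-I(x)\le g_b(bx_2)\le g_b(z(b)).
\]
For $x=\nabla c(B,bz(b))$, equation \eqref{eq-fixed} says that $bx_2=z(b)$. The chosen $t$ is then a critical point of the concave function $t\mapsto t\cdot x-c(t)$, so both inequalities are equalities.
\end{proof}

With $b=a$, the lemma locates the zeros of $\Ian$. Thus, under $\mu_n$,
\begin{equation}\label{eq-lln}
aS_n^{(w)}/n\convp z^\star\quad\text{if }B\ne0,\qquad a|S_n^{(w)}|/n\convp z^\star\quad\text{if }B=0.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}]
Formula \eqref{eq-press1} follows from \eqref{eq-press2} and Lemma~\ref{lem-max}(ii). Now let $\beta\le\beta_c$, that is, $a^2\E[W^2]\le1$. Since $(\log\cosh)''\le1$,
\[
c(t_1,t_2+h)+c(t_1,t_2-h)\le2c(t)+h^2\E[W^2].
\]
For $x,v\in\R^2$, use the points $(t_1,t_2\pm a^2v_2)$ in the definition of $I(x\pm v)$, add, and optimize over $t$. This gives
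\[
I(x+v)+I(x-v)\ge2I(x)+2a^2v_2^2-a^4v_2^2\E[W^2]\ge2I(x)+a^2v_2^2 .
\]
As $F(x+v)+F(x-v)=2F(x)+a^2v_2^2$, the function $\Ian$ is midpoint convex. It is lower semicontinuous, hence convex. So the rate function $\inf_{x_2}\Ian(x_1,x_2)$ of $S_n/n$ is convex. By \eqref{eq-press2}, its Legendre transform is $u\mapsto\psi(\beta,B+u)-\psi(\beta,B)$. The claim follows because a convex rate function equals its double Legendre transform \cite[Lemma 4.5.8]{DZ}.
\end{proof}

\section{LDP for the edges: proof of Theorem~\ref{thm-edges}}\label{sec-edges}

\subsection{The joint LDP}
We repeat the argument of Section~\ref{sec-main} with one more parameter $s\in\R$. Under $Q_{t,s}$, draw $\sigma$ from $Q_t$, and then draw the edges independently with odds $r_{ij}\e^{s+\beta\sigma_i\sigma_j}$. Given $\sigma$, this is the law $\prob$ reweighted by $\e^{\sum_{ij\in E_n}(s+\beta\sigma_i\sigma_j)}$ and normalized by \eqref{eq-avg}. Therefore
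\begin{equation}\label{eq-key2}
\nu_n=Q_{t,s}\,\e^{n\Phi_{t,s}(X_n,Y_n)+o(n)},\qquad \Phi_{t,s}(x,y)=\Phi_t(x)+(\e^s-1)\lambda(x)-sy .
\end{equation}
The infimum of these continuous functions is
\[
\Phi(x,y):=\inf_{t,s}\Phi_{t,s}(x,y)=F(x)-I(x)-H(y\mid\lambda(x)).
\]
In particular, the sets $\{\Phi\ge M\}$ are closed and bounded.

Under $Q_{t,s}$ and given $\sigma$, the number of edges is a sum of independent Bernoulli variables. Its mean is $n\e^s\lambda(X_n)+o(n)$, by Lemma~\ref{lem-sum} with $\theta(u)=u/(1+u)$, and its variance is at most its mean. So, with $x'=\nabla c(t)$,
\begin{equation}\label{eq-lln2}
(X_n,Y_n)\to(x',\e^s\lambda(x'))\quad\text{in $Q_{t,s}$-probability}.
\end{equation}

\noindent\emph{Upper bound.}
Let $A$ be closed and $M>\sup_A\Phi$. For large $R$, the set $\{\Phi_{0,1}<M\}$ contains $K\times[R,\infty)$. Finitely many further sets $\{\Phi_{t,s}<M\}$ cover the compact set $A\cap(K\times[0,R])$. By \eqref{eq-key2}, $\nu_n((X_n,Y_n)\in A)\le\e^{nM+o(n)}$.

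\smallskip\noindent\emph{Lower bound.}
Let $A$ be open, $(x,y)\in A$ and $M<\Phi(x,y)$, so that $I(x)<\infty$ and $y\ge0$. Take $t$ and $x'$ from Lemma~\ref{lem-tilt}, put $y'=y+\delta$, and define $s$ by $\e^s\lambda(x')=y'$. If $\delta$ is small, then $(x',y')\in A$ and
\[
\Phi_{t,s}(x',y')\ge F(x')-I(x)-H(y'\mid\lambda(x'))>M,
\]
because $H$ is continuous on $[0,\infty)\times(0,\infty)$. By \eqref{eq-lln2}, $(X_n,Y_n)$ lies in $A\cap\{\Phi_{t,s}>M\}$ with $Q_{t,s}$-probability tending to one. By \eqref{eq-key2}, $\nu_n((X_n,Y_n)\in A)\ge\e^{nM+o(n)}$.

Dividing by $Z_n$ proves part (a).

\subsection{Conclusion of the proof}
By contraction, $Y_n$ satisfies an LDP with rate function $J(y)=\inf_x\{\Ian(x)+H(y\mid\lambda(x))\}$. We show that $J=\varphi^*$. Lemma~\ref{lem-max}(ii) with $b=a\e^{s/2}$ and \eqref{eq-press1} give
\begin{equation}\label{eq-phi}
\varphi(s)=\max_x\{(\e^s-1)\lambda(x)-\Ian(x)\}.
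\end{equation}
Hence, for all $x$, $y$ and $s$,
\[
\Ian(x)+H(y\mid\lambda(x))\ge\Ian(x)+sy-(\e^s-1)\lambda(x)\ge sy-\varphi(s),
\]
so $J\ge\varphi^*$. Both inequalities are equalities when $x$ is a maximizer in \eqref{eq-phi} and
\[
y=\e^s\lambda(x)=\tfrac12\e^s\cosh(\beta)\E[W]+\tfrac12z(a\e^{s/2})^2 .
\]
The right-hand side is continuous in $s$. It tends to $\infty$ as $s\to\infty$, and to $0$ as $s\to-\infty$ because $|z(b)|\le b\E[W]$. Thus $J=\varphi^*<\infty$ on $(0,\infty)$. Lower semicontinuity of $J$ and convexity of $\varphi^*$ now give $J(0)\le\liminf_{y\searrow0}\varphi^*(y)\le\varphi^*(0)$. For $y<0$ we have $J(y)=\varphi^*(y)=\infty$, since $\varphi(s)\le0$ for $s\le0$.

Finally, at a zero of the joint rate function we have $y=\lambda(x)$ and, by Lemma~\ref{lem-max}, $a^2x_2^2=(z^\star)^2$. This gives the stated limit of $Y_n$. \qed

\section{Degrees under the annealed measure: proof of Theorem~\ref{thm-deg}}\label{sec-deg}

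\subsection{A fixed number of vertices}
Relabel the vertices so that $j_k=k$, and put $s_j=0$ for $j>m$. Then $\sum_ks_kD_k=\sum_{ij\in E_n}(s_i+s_j)$. Condition on the spins $(\sigma_j)_{j>m}$ and average over the edges as in \eqref{eq-avg}. The denominators $1+r_{ij}$ cancel, and so do all factors that involve no vertex of $[m]$. We obtain
\[
\E_{\mu_n}\big[\e^{\sum_ks_kD_k}\,\big|\,(\sigma_j)_{j>m}\big]=\frac{N(\mathbf s)}{N(\mathbf 0)},\qquad
N(\mathbf s)=\sum_{\sigma_1,\dots,\sigma_m}\prod_{i\le m}\Big(\e^{B\sigma_i}\prod_{j>i}\big(1+r_{ij}\e^{s_i+s_j+\beta\sigma_i\sigma_j}\big)\Big).
\]
For $i\le m$ we have $\sum_jr_{ij}^2\le R^2\max_jw_j/\ell_n=o(1)$ and $\sum_{j\le m}r_{ij}=o(1)$. Therefore
\[
\sum_{j>i}\log\big(1+r_{ij}\e^{s_i+s_j+\beta\sigma_i\sigma_j}\big)=\e^{s_i}w_i\big(\cosh(\beta)+\sigma_ih_n\big)+o(1),
\qquad h_n=\frac{\sinh(\beta)}{\ell_n}\sum_{j>m}w_j\sigma_j .
\]
The sum over $\sigma_1,\dots,\sigma_m$ now factorizes, and
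\begin{equation}\label{eq-cav}
\frac{N(\mathbf s)}{N(\mathbf 0)}=(1+o(1))\prod_{i\le m}f(s_i,w_i,h_n).
\end{equation}
Here $|h_n|\le\sinh(\beta)$ and $h_n=a^2S_n^{(w)}/n+o(1)$, and all errors are uniform in the chosen vertices. By \eqref{eq-lln}, $h_n\convp h^\star$ if $B\ne0$. If $B=0$, then $|h_n|\convp h^\star$ and $f$ is even in $h$. On compact sets, $f$ is uniformly continuous and bounded away from $0$ and $\infty$. Taking expectations in \eqref{eq-cav} thus proves part (a).

\subsection{A uniform vertex}
Let $\kappa=\e^\beta\max(\e^s-1,0)$. In both cases of part (b), the variables $\e^{\kappa W_n}$ are uniformly integrable. Under $\mu_n$ and given $\sigma$, the edges are independent with probabilities at most $\e^\beta r_{ij}$, so $\E_{\mu_n}[\e^{sD_j}]\le\e^{\kappa w_j}$. By \eqref{eq-mix}, also $f(s,w,h^\star)\le\e^{\kappa w}$. Applying part (a) to the vertices of weight at most $R$, we get
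\[
\big|\E_{\mu_n}[\e^{sD_U}]-\E[f(s,W_n,h^\star)]\big|\le o(1)+\E[\e^{\kappa W_n};W_n>R].
\]
The right-hand side vanishes when $n\to\infty$ and then $R\to\infty$. Uniform integrability also gives $\E[f(s,W_n,h^\star)]\to\E[f(s,W,h^\star)]$, which proves part (b). \qed

\end{document}
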